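\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Normal}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

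\begin{document}

\centerline{\LARGE\bf Markov Chain CLTs without Integrability or Irreducibility}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Brown, Rosenthal and Zhou (2026) showed that an integrable function of an irreducible, aperiodic, stationary Markov chain satisfies a $\sqrt n$ central limit theorem (CLT) exactly when its Poisson equation has a solution with square-integrable martingale differences. We determine the exact scope of this characterization. It holds for every measurable function as soon as the chain is strongly mixing up to a period, and it fails for some bounded function on every other chain that is ergodic in the sense of ergodic theory. Moreover, the CLT already follows if the partial sums lie in some window of width $O(\sqrt n)$ with non-vanishing probability along a subsequence. For reversible ergodic chains we prove, with no mixing or moment assumption, that the same weak condition implies the functional CLT. In particular, the Kipnis--Varadhan condition is necessary for the $\sqrt n$-CLT of a square-integrable function.
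\end{abstract}

\section{Introduction}

\subsection{Background on Markov Chain CLTs}
Let $(X_n)_{n\ge0}$ be a stationary Markov chain with kernel $P$ and marginal law $\pi$, and put
\[
S_n=\sum_{k=0}^{n-1}h(X_k).
\]
For i.i.d.\ summands there is a sharp dichotomy. Either the variance is finite and the CLT holds, or the probability that $S_n$ falls in an interval of length $K\sqrt n$ tends to zero, wherever the interval is placed~\cite{Esseen}. For Markov chains, the classical sufficient conditions for the CLT are an $L^2$ solution of the Poisson equation~\cite{GL} and, under reversibility, finiteness of the spectral variance~\cite{KV}.

Converse results are fewer. For Harris ergodic chains and centered $h\in L^2(\pi)$, Chen~\cite[Theorem II.3.1]{Chen} proved that tightness of $(S_n/\sqrt n)$ implies the CLT; a characterization by regeneration is given in~\cite{BLL}. The closest work to ours is that of Brown, Rosenthal and Zhou~\cite[Theorem 2.1]{BRZ}. For $\phi$-irreducible aperiodic chains and $h\in L^1(\pi)$, they proved that tightness, the CLT, and the solvability of $u-Pu=h$ with $u(X_1)-Pu(X_0)\in L^2$ are all equivalent. With this they settled several problems of H\"aggstr\"om and Rosenthal~\cite{HR}, and they asked whether a functional CLT holds in their setting.

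These arguments depend on irreducibility, which often fails on infinite-dimensional state spaces. Without it, Peligrad~\cite{Peligrad} obtained a CLT for totally ergodic chains when $\Var(S_n)/n$ is bounded, with a centering that depends on both endpoints of the path. Cuny and Lin~\cite{CL} recently showed that if \emph{every} centered $h\in L^2(\pi)$ satisfies the CLT for a reversible chain, then the chain is uniformly ergodic in $L^2$.

\subsection{Main Results}
Our results concern a single measurable function $h$, with no moment assumption. In place of tightness we assume only that, for some $K<\infty$ and some measurable functions $b_n$,
\begin{equation}\label{eq:conc}
\limsup_{n\to\infty}\ \Prob\bigl(|S_n-b_n(X_0)|\le K\sqrt n\bigr)>0 .
\end{equation}
Thus the centering is arbitrary and may depend on the starting point, a subsequence suffices, and the probability may be as small as one likes.

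The relevant property of the chain is the absence of nontrivial almost invariant sets, known in ergodic theory as strong ergodicity. It is the same as strong mixing up to a period, and every irreducible chain has it. For such chains, Theorem~\ref{th:main} shows that~\eqref{eq:conc} is equivalent to the CLT and to the Poisson condition of~\cite{BRZ}. The i.i.d.\ dichotomy therefore holds for all of these chains. Theorem~\ref{th:sharp} shows that the hypothesis is optimal: \emph{condition~\eqref{eq:conc} implies the Poisson condition for every $h$ if and only if the chain is strongly ergodic}. Among chains without nontrivial invariant sets, this remains true if~\eqref{eq:conc} is replaced by the CLT and $h$ is required to be bounded.

For reversible chains the Poisson equation may thus have no solution even though the CLT holds. Theorem~\ref{th:rev} gives the correct substitute. For every reversible chain without nontrivial invariant sets, \eqref{eq:conc} is equivalent to the CLT, to the functional CLT, and to an identity
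\[
h(x)+h(y)-2c=d(x,y)+d(y,x)
\]
with $d$ a square-integrable martingale difference. For $h\in L^2(\pi)$ this yields the converse of the Kipnis--Varadhan theorem (Corollary~\ref{cor:KV}). That converse was obtained for irreducible aperiodic chains in~\cite{BRZ}, and the result of~\cite{CL} quoted above is its counterpart for all functions at once.

We also answer the question on the functional CLT. It always accompanies the CLT for reversible chains, even when $h\notin L^1(\pi)$. For nonreversible chains it can fail with $h$ bounded, and Proposition~\ref{prop:fclt} gives the exact criterion.

\subsection{Organization of the Paper}
Section~\ref{sec:main} contains the main theorem and the proof that its hypothesis is necessary. Reversible chains are treated in Section~\ref{sec:rev}. Section~\ref{sec:fclt} gives the functional CLT criterion and some examples, and Section~\ref{sec:disc} describes what remains open. The equivalence between strong ergodicity and mixing up to a period is proved in the Appendix.

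\subsection{Statement on the Use of AI}
This paper, including its proofs, was written by an AI model.

\section{The Exact Scope of the Poisson Characterization}\label{sec:main}

\subsection{Notation and Definitions}
The state space $\X$ is Polish, $P$ is a Markov kernel with stationary probability $\pi$, and $(X_n)_{n\ge0}$ is the stationary chain. We write $\Gamma(dx,dy)=\pi(dx)P(x,dy)$. All functions are measurable and finite-valued, and $h$ is real. The symbol $\|\cdot\|$ denotes the $L^2$ norm with respect to $\pi$, $\Gamma$ or $\Prob$, according to the argument. For $f$ on $\X$ and $\xi$ on $\X^2$, put
\[
\nabla f(x,y)=f(y)-f(x),\qquad d_f(x,y)=f(y)-Pf(x),\qquad \Sigma_n\xi=\sum_{k=0}^{n-1}\xi(X_k,X_{k+1}),
\]
where $d_f$ is defined when $P|f|<\infty$ a.e. For $f\in L^2(\pi)$ we have $\|d_f\|^2=\|f\|^2-\|Pf\|^2$ and $\|d_f\|\le\|\nabla f\|$. Let $\M$ be the closed subspace of real $d\in L^2(\Gamma)$ with $\int d(x,y)P(x,dy)=0$ a.e. For $d\in\M$, the sequence $\Sigma_nd$ is a martingale and $\|\Sigma_nd\|=\sqrt n\,\|d\|$.

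We call $P$ \emph{$\pi$-ergodic} if $\Gamma(A\times A^c)=0$ implies $\pi(A)\in\{0,1\}$. This is ergodicity of the stationary sequence $(X_n)$, and it is much weaker than what is called ergodicity in~\cite{BRZ}. It implies that a function with $\nabla f=0$ a.e.\ is a.e.\ constant. Following Schmidt~\cite{Schmidt}, we call $P$ \emph{strongly ergodic} if, for every sequence of sets,
\[
\Gamma(A_j\times A_j^c)\to0\quad\Longrightarrow\quad\pi(A_j)\,\pi(A_j^c)\to0 .
\]
No rate is required. A strongly ergodic kernel is clearly $\pi$-ergodic.

We say that $P$ is \emph{mixing up to a period} if there are $q\ge1$ and a partition $(C_s)_{s\in\Z/q\Z}$ of $\X$ such that $P(x,C_{s+1})=1$ for a.e.\ $x\in C_s$, and
\begin{equation}\label{eq:alpha}
\alpha_m\coloneqq\sup_{|f|\le1}\|P^m(f-\Pi f)\|\longrightarrow0 .
\end{equation}
Here $f$ is complex and $\Pi$ is conditional expectation under $\pi$ given the partition. Each class has mass $1/q$, and $\Pi$ commutes with $P$. For $q=1$, this is Rosenblatt's strong mixing condition.

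\begin{proposition}\label{prop:structure}
The kernel $P$ is strongly ergodic if and only if it is mixing up to a period. Both properties hold if $P$ is $\phi$-irreducible.
\end{proposition}

Results of this kind go back to Rosenblatt~\cite{Rosenblatt}; see also~\cite{RW,ALPW} for the formulation by weak Poincar\'e inequalities. We claim no novelty for the proposition, but we prove it in the Appendix in the form needed here.

Two standard theorems will be used. If $P$ is $\pi$-ergodic and $d\in\M$, then $n^{-1/2}\Sigma_{\lfloor nt\rfloor}d\Rightarrow\|d\|W(t)$ in $D[0,1]$, where $W$ is a standard Brownian motion~\cite[Theorem 18.3]{Billingsley}. By the Banach--Saks theorem, a bounded sequence in a Hilbert space has a subsequence whose arithmetic means converge in norm.

\subsection{Main Theorem}

\begin{theorem}\label{th:main}
Let $P$ be strongly ergodic and let $h\colon\X\to\R$ be measurable. The following statements are equivalent.
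\begin{enumerate}[label=(\roman*)]
\item Condition~\eqref{eq:conc} holds for some $K<\infty$ and some measurable functions $b_n$.
\item $(S_n-nc)/\sqrt n\Rightarrow\Normal(0,\sigma^2)$ for some $c\in\R$ and $0\le\sigma^2<\infty$.
\item There are $c\in\R$ and a real function $u$ such that $P|u|<\infty$ and $u-Pu=h-c$ $\pi$-a.e., and $d_u\in L^2(\Gamma)$.
\end{enumerate}
In this case the constants $c$ in (ii) and (iii) agree, $\sigma^2=\|d_u\|^2$, and $u$ is unique up to an additive constant. If $h\in L^1(\pi)$, then $c=\pi(h)$.
\end{theorem}

Statement (iii) is equivalent to the existence of $c$, $u$ and $d\in\M$ with
\begin{equation}\label{eq:decomp}
h(x)-c=d(x,y)-\nabla u(x,y)\qquad\Gamma\text{-a.e.}
\end{equation}
Indeed, (iii) gives~\eqref{eq:decomp} with $d=d_u$. Conversely, \eqref{eq:decomp} shows that $u$ is $P(x,\cdot)$-integrable for a.e.\ $x$, and integrating in $y$ gives $Pu=u-h+c$ and $d=d_u$. Summing~\eqref{eq:decomp} along the path, we get
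\begin{equation}\label{eq:sum}
S_n-nc=\Sigma_nd+u(X_0)-u(X_n).
\end{equation}

\begin{remark}
Tightness of $(S_n/\sqrt n)$ implies (i) and forces $c=0$, so Theorem~\ref{th:main} contains~\cite[Theorem 2.1]{BRZ}. From that paper we take the idea of building approximate Poisson solutions from averaged characteristic functions. There, the passage to the limit uses Neveu's potential operator, which requires Harris recurrence and $h\in L^1(\pi)$. We use instead the fact that gradients form a closed subspace for convergence in probability, which is the Markov chain version of an observation of Schmidt~\cite{Schmidt} on coboundaries of group actions. To get from~\eqref{eq:conc} to tightness, we first apply the argument to two copies of the chain, for which the unknown centering cancels.
\end{remark}

For $\theta>0$, define
\begin{equation}\label{eq:fk}
f_k(x)=\E_x\bigl[e^{i\theta S_k}\bigr],\qquad\text{so that}\quad f_0=1,\quad f_{k+1}=e^{i\theta h}Pf_k .
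\end{equation}
Then $|f_k|\le1$, and $\|f_k\|$ is nonincreasing in $k$. The following three lemmas are proved in the next subsection.

\begin{lemma}\label{lem:freq}
Let $P$ be arbitrary and assume~\eqref{eq:conc}. There is $\delta>0$ such that, for infinitely many $n$, some $\theta=\theta_n$ satisfies
\begin{equation}\label{eq:freq}
\delta\le\theta\sqrt n\le1/\delta,\qquad\|f_k\|\ge\delta\quad(0\le k\le n).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:closed}
Let $P$ be strongly ergodic and let $u_j$ be real functions.
\begin{enumerate}[label=(\alph*)]
\item If $\nabla u_j\to0$ in $\Gamma$-probability, then $u_j-m_j\to0$ in $\pi$-probability, where $m_j$ is a median of $u_j$.
\item If $\nabla u_j\to\xi$ in $\Gamma$-probability, then $\xi=\nabla u$ a.e.\ for some real function $u$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:core}
Let $P$ be strongly ergodic. Suppose that there are $0<\theta_j\to0$, a constant $L$, and complex functions $g_j$ with
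\[
|g_j|\le1,\qquad\liminf_j|\pi(g_j)|>0,\qquad\bigl|e^{i\theta_jh}Pg_j-g_j\bigr|\le L\theta_j^2 .
\]
Then~\eqref{eq:decomp} holds with $c=0$ for some $u$ and some $d\in\M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (i). Let $q$, $C_s$ and $\Pi$ be given by Proposition~\ref{prop:structure}, and write $\pi_s=\pi(\cdot\mid C_s)$. We prove (iii) in four steps.

\medskip\noindent\emph{Step 1: two copies of the chain.}
On $\X^2$ consider the kernel $\widetilde P=P\otimes P$, its stationary law $\widetilde\pi=q^{-1}\sum_s\pi_s\otimes\pi_s$, and the function $\widetilde h(x,z)=h(x)-h(z)$. We have
\[
\widetilde P^m(I-\Pi\otimes\Pi)=[P^m(I-\Pi)]\otimes P^m+[P^m\Pi]\otimes[P^m(I-\Pi)] .
\]
By Fubini's theorem, each term on the right maps a function bounded by $1$ to a function of $L^2(\pi\otimes\pi)$ norm at most $\alpha_m$. Also $\widetilde\pi\le q\,\pi\otimes\pi$, and on $\bigcup_sC_s\times C_s$ the operator $\Pi\otimes\Pi$ is conditional expectation under $\widetilde\pi$ given the classes $C_s\times C_s$. Hence $(\widetilde P,\widetilde\pi)$ is mixing up to a period, and so it is strongly ergodic.

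For $n$ and $\theta$ as in~\eqref{eq:freq}, set
\[
G_n(x,z)=\frac1n\sum_{k=0}^{n-1}f_k(x)\overline{f_k(z)} .
\]
Then $|G_n|\le1$, and by~\eqref{eq:fk} and telescoping,
\[
\bigl|e^{i\theta\widetilde h}\widetilde PG_n-G_n\bigr|\le\frac2n\le\frac{2\theta^2}{\delta^2},\qquad
\widetilde\pi(G_n)=\frac1n\sum_{k=0}^{n-1}\|\Pi f_k\|^2 .
\]
Fix $m$ with $\alpha_m\le\delta/4$. For $k\ge m$, the Markov property gives $\|f_k-P^mf_{k-m}\|\le\|e^{i\theta S_m}-1\|$, and therefore
\[
\|f_k-\Pi f_k\|\le\|e^{i\theta S_m}-1\|+\alpha_m .
\]
The first term does not depend on $k$ and tends to $0$ with $\theta$. So for large $n$ we have $\|\Pi f_k\|\ge\delta/2$ whenever $m\le k\le n$, and $\liminf_n\widetilde\pi(G_n)\ge\delta^2/4$. Lemma~\ref{lem:core} now applies to $(\widetilde P,\widetilde\pi,\widetilde h)$. By~\eqref{eq:sum}, the sequence $(S_n-S_n')/\sqrt n$ is tight over \emph{all} $n$, where $S_n$ and $S_n'$ are the partial sums of the two coordinates.

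\medskip\noindent\emph{Step 2: tightness about constants.}
Since $\pi_0\otimes\pi_0\le q\widetilde\pi$, this tightness also holds for two independent chains started from $\pi_0$. Let $\beta_n$ be a median of $S_n$ under $\Prob_{\pi_0}$. The symmetrization inequality
\[
\Prob_{\pi_0}(|S_n-\beta_n|>a)\le2\,\Prob_{\pi_0\otimes\pi_0}(|S_n-S_n'|>a)
\]
shows that $(S_n-\beta_n)/\sqrt n$ is tight under $\Prob_{\pi_0}$. If $X_0\sim\pi_s$ with $0<s<q$ and $j=q-s$, then $X_j\sim\pi_0$. The difference between $S_n$ and $S_{n+j}-S_j$ is $S_j-(S_{n+j}-S_n)$, which is tight under $\Prob$ by stationarity, and hence under $\Prob_{\pi_s}\le q\Prob$. Thus $(S_n-\beta_n)/\sqrt n$ is tight under every $\Prob_{\pi_s}$, and therefore under $\Prob$.

\medskip\noindent\emph{Step 3: the centering is linear.}
Choose $R$ with $\Prob(|S_n-\beta_n|>R\sqrt n)\le1/4$ for all $n$. Applying this to $S_m$, $S_{m+n}-S_m$ and $S_{m+n}$, we find
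\[
|\beta_{m+n}-\beta_m-\beta_n|\le3R\sqrt{m+n}.
\]
Taking $m=n$ and iterating shows that $\beta_n^*=\lim_k2^{-k}\beta_{2^kn}$ exists and that
\[
|\beta_n-\beta_n^*|\le3R\sqrt n\sum_{k\ge1}2^{-k/2}.
\]
Applying the same inequality to $2^km$ and $2^kn$ gives $\beta^*_{m+n}=\beta^*_m+\beta^*_n$. So $\beta_n^*=nc$ for some $c$, and $(S_n-nc)/\sqrt n$ is tight.

\medskip\noindent\emph{Step 4: the Poisson equation.}
Replace $h$ by $h-c$. By tightness there is $t>0$ such that $|\E e^{it'S_k/\sqrt k}-1|\le1/2$ for all $k\ge1$ and $0\le t'\le t$. Take $\theta=t/\sqrt n$ in~\eqref{eq:fk} and put $g_n=n^{-1}\sum_{k<n}f_k$. Then $|g_n|\le1$, $|\pi(g_n)-1|\le1/2$, and $|e^{i\theta h}Pg_n-g_n|\le2/n=2\theta^2/t^2$. Lemma~\ref{lem:core} yields~\eqref{eq:decomp}, which proves (iii).

\medskip
If (iii) holds, then $u(X_0)-u(X_n)$ is tight, so~\eqref{eq:sum} and the martingale CLT give (ii) with the same $c$ and with $\sigma^2=\|d_u\|^2$. Clearly (ii) implies (i). Under (ii) we have $S_n/n\to c$ in probability. So $c$ is unique, and it equals $\pi(h)$ for integrable $h$ by the ergodic theorem. Finally, if $u$ and $u'$ both satisfy (iii), then $d_u-d_{u'}=\nabla(u-u')$ has tight partial sums. The martingale CLT forces $d_u=d_{u'}$, so $u-u'$ is constant.
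\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:freq}, \ref{lem:closed} and~\ref{lem:core}}

\begin{proof}[Proof of Lemma~\ref{lem:freq}]
Let $Y=(S_n-b_n(X_0))/\sqrt n$, and let $\gamma$ be the standard normal law. Conditioning on $X_0$ gives
\[
e^{-K^2/2}\,\Prob(|Y|\le K)\le\E e^{-Y^2/2}=\int\E e^{itY}\,\gamma(dt)\le\int\bigl\|\E[e^{i|t|S_n/\sqrt n}\mid X_0]\bigr\|\,\gamma(dt).
\]
For some $\eta>0$ the left side is at least $2\eta$ for infinitely many $n$. Choose $0<\delta\le\eta$ with $\gamma\{t:|t|\notin[\delta,1/\delta]\}<\eta$. The last integrand is at most $1$, so for each such $n$ it is at least $\delta$ at some $t$ with $|t|\in[\delta,1/\delta]$. Take $\theta=|t|/\sqrt n$ and use the monotonicity of $\|f_k\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
(a) We may assume $m_j=0$. Fix $\varepsilon>0$ and let $A_{j,t}=\{u_j\le t\}$. Then
\[
\int_0^\varepsilon\Gamma(A_{j,t}\times A_{j,t}^c)\,dt\le\int\min(\varepsilon,|\nabla u_j|)\,d\Gamma\longrightarrow0 .
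\]
So there are $t_j\in(0,\varepsilon)$ with $\Gamma(A_{j,t_j}\times A_{j,t_j}^c)\to0$. Since $\pi(A_{j,t_j})\ge1/2$, strong ergodicity gives $\pi(A_{j,t_j})\to1$, and hence $\pi(u_j>\varepsilon)\to0$. The same argument applies to $-u_j$.

(b) The sequence $\nabla u_j$ is Cauchy in probability. By (a), we can pass to a subsequence and find constants $c_j$ with $\pi(|u_{j+1}-u_j-c_j|>2^{-j})\le2^{-j}$. The series $u=u_1+\sum_j(u_{j+1}-u_j-c_j)$ converges a.e., and $\nabla u=\lim_j\nabla u_j=\xi$.
\end{proof}

Applying (a) to real and imaginary parts shows that, for strongly ergodic $P$ and uniformly bounded complex $g_j$,
\begin{equation}\label{eq:wp}
\|\nabla g_j\|\to0\quad\Longrightarrow\quad\|g_j-\pi(g_j)\|\to0 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Since $|g_j|$ and $|Pg_j|$ differ by at most $L\theta_j^2$,
\[
\|d_{g_j}\|^2=\|g_j\|^2-\|Pg_j\|^2\le2L\theta_j^2 .
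\]
Moreover,
\begin{equation}\label{eq:grad-g}
\nabla g_j(x,y)-d_{g_j}(x,y)=Pg_j(x)-g_j(x)=\bigl(e^{-i\theta_jh(x)}-1\bigr)g_j(x)+O(\theta_j^2),
\end{equation}
with a uniform error term. Hence $\|\nabla g_j\|\to0$. By~\eqref{eq:wp}, along a subsequence $g_j$ converges a.e.\ to a constant $z\ne0$. Put
\[
u_j=\Re\frac{g_j}{iz\theta_j}.
\]
The sequence $d_{u_j}$ is bounded in $\M$, and~\eqref{eq:grad-g} shows that $\nabla u_j-d_{u_j}\to-h(x)$ a.e. Pass to a further subsequence along which the arithmetic means of $d_{u_j}$ converge in $L^2$ to some $d\in\M$. The corresponding means $\bar u_j$ of the $u_j$ satisfy $\nabla\bar u_j\to d-h(x)$ in probability. By Lemma~\ref{lem:closed}(b), $d-h(x)=\nabla u$ for some $u$.
\end{proof}

\subsection{Strong Ergodicity Is Necessary}

\begin{theorem}\label{th:sharp}
If $P$ is not strongly ergodic, then some bounded $h$ satisfies statement (i) of Theorem~\ref{th:main} but not statement (iii). If in addition $P$ is $\pi$-ergodic, then $h$ can be chosen to satisfy (ii) with $c=0$.
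\end{theorem}

\begin{proof}
Suppose first that $\Gamma(A\times A^c)=0$ with $0<\pi(A)<1$. By stationarity also $\Gamma(A^c\times A)=0$, so $h=\one_A$ has $S_n=n\one_A(X_0)$, and (i) holds. By~\eqref{eq:sum}, statement (iii) would make $(S_n-nc)/\sqrt n$ tight, which is impossible.

Now let $P$ be $\pi$-ergodic. There is $v\in(0,1/8]$ such that $\|\nabla\one_A\|$ can be made arbitrarily small with $\Var_\pi(\one_A)\ge2v$. The function $\varphi=N^{-1}\sum_{k<N}P^k\one_A$ satisfies $|\varphi-P\varphi|\le1/N$ and $\|\varphi-\one_A\|\le N\|\nabla\one_A\|$. Choosing first $N$ and then $A$, we obtain for every $\varepsilon>0$ a function $\varphi$ with
\begin{equation}\label{eq:phi}
0\le\varphi\le1,\qquad\Var_\pi(\varphi)\ge v,\qquad|\varphi-P\varphi|\le\varepsilon,\qquad\|\nabla\varphi\|\le\varepsilon .
\end{equation}
By the mean ergodic theorem, the Ces\`aro means of $\|\varphi(X_n)-\varphi(X_0)\|^2$ converge to $2\Var_\pi(\varphi)$. So this squared norm is at least $v$ for some $n$. With $\eta=v/2$, that $n$ satisfies
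\begin{equation}\label{eq:move}
\Prob\bigl(|\varphi(X_n)-\varphi(X_0)|\ge\eta\bigr)\ge v-\eta^2\ge\eta .
\end{equation}

Let $a_j=(1+4/\eta)^j$, so that $\sum_{k<j}a_k\le\eta a_j/4$. Recursively choose $\varepsilon_j\in(0,1)$ with
\[
a_j\sqrt{\varepsilon_j}\,\max(1,n_1,\dots,n_{j-1})\le2^{-j},
\]
then $\varphi_j$ as in~\eqref{eq:phi} with $\varepsilon=\varepsilon_j$, and then $n_j$ as in~\eqref{eq:move}. Define
\[
h=\sum_{j\ge1}a_j(\varphi_j-P\varphi_j),\qquad d=\sum_{j\ge1}a_jd_{\varphi_j},\qquad R_n=\sum_{j\ge1}a_j\bigl(\varphi_j(X_n)-\varphi_j(X_0)\bigr).
\]
Then $|h|\le1$, $d\in\M$ and $S_n=\Sigma_nd-R_n$. Since $\|\varphi_j(X_n)-\varphi_j(X_0)\|\le\min(1,n\varepsilon_j)\le\min(1,\sqrt{n\varepsilon_j})$, dominated convergence gives
\[
n^{-1/2}\|R_n\|\le\sum_ja_j\min\bigl(n^{-1/2},\sqrt{\varepsilon_j}\bigr)\longrightarrow0 .
\]
Thus (ii) holds with $c=0$.

Suppose that (iii) holds too. Then $c=0$, and~\eqref{eq:sum} gives $\Sigma_n(d_u-d)=u(X_n)-u(X_0)-R_n$, which is $o(\sqrt n)$ in probability. Hence $d_u=d$, and $R_n=u(X_n)-u(X_0)$ is tight. But in $R_{n_j}$ the terms of index less than $j$ contribute at most $\eta a_j/4$, and the terms of index greater than $j$ have total $L^2$ norm at most $\sum_{k>j}a_kn_j\varepsilon_k\le2^{-j}$. By~\eqref{eq:move},
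\[
\liminf_j\Prob\bigl(|R_{n_j}|\ge\eta a_j/2\bigr)\ge\eta .
\]
Since $a_j\to\infty$, this contradicts tightness.
\end{proof}

\section{Reversible Chains}\label{sec:rev}

\subsection{A Converse to the Kipnis--Varadhan Theorem}
In this section $P$ is reversible, meaning that $\Gamma$ is symmetric. We write $\xi^\dagger(x,y)=\xi(y,x)$; this operation is an isometry of $L^2(\Gamma)$.

\begin{theorem}\label{th:rev}
Let $P$ be reversible and $\pi$-ergodic, and let $h\colon\X\to\R$ be measurable. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Condition~\eqref{eq:conc} holds for some $K<\infty$ and some measurable functions $b_n$.
\item $(S_n-nc)/\sqrt n\Rightarrow\Normal(0,\sigma^2)$ for some $c\in\R$ and $0\le\sigma^2<\infty$.
\item There are $c\in\R$ and $d\in\M$ such that
\begin{equation}\label{eq:pair}
h(x)+h(y)-2c=d(x,y)+d(y,x)\qquad\Gamma\text{-a.e.}
\end{equation}
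\item $(S_{\lfloor nt\rfloor}-\lfloor nt\rfloor c)/\sqrt n\Rightarrow\sigma W(t)$ in $D[0,1]$ for some $c\in\R$ and $0\le\sigma<\infty$.
\end{enumerate}
In this case the constants agree, and $\sigma^2$ is the minimum of $\|d\|^2$ over all $d\in\M$ satisfying~\eqref{eq:pair}. If $h\in L^2(\pi)$, then also $\Var(S_n)/n\to\sigma^2$.
\end{theorem}

\begin{corollary}\label{cor:KV}
Let $P$ be reversible and $\pi$-ergodic, and let $h\in L^2(\pi)$ be centered with spectral measure $\mu_h$. Put
\[
C=\int_{[-1,1)}\frac{1+\lambda}{1-\lambda}\,\mu_h(d\lambda).
\]
Then $S_n/\sqrt n$ has a normal limit if and only if $C<\infty$, and in that case $\sigma^2=C$. If $C=\infty$, then $\sup_{b\in\R}\Prob(|S_n-b|\le K\sqrt n)\to0$ for every $K$.
\end{corollary}

\begin{proof}
We have $\Var(S_n)/n=\int F_n\,d\mu_h$, where $F_n(\lambda)=1+2\sum_{k=1}^{n-1}(1-k/n)\lambda^k$, and $\mu_h(\{1\})=0$. The functions $F_n$ converge to $(1+\lambda)/(1-\lambda)$, monotonically on $[0,1)$ and boundedly on $[-1,0]$. So $\Var(S_n)/n\to C$. If $C<\infty$, then (i) holds by Chebyshev's inequality. If (i) holds, then $C=\sigma^2<\infty$ by Theorem~\ref{th:rev}.
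\end{proof}

\begin{remark}
Sufficiency in Corollary~\ref{cor:KV} is the theorem of~\cite{KV}. For irreducible aperiodic chains, \eqref{eq:pair} was derived in~\cite{BRZ} by symmetrizing the Poisson equation. Theorem~\ref{th:sharp} shows that this route is not available in general, and we instead prove~\eqref{eq:pair} directly by following the chain from $x$ to $y$ and back. The implication from (iii) to (iv) uses the forward--backward martingale method; see~\cite{LZ,Wu,LPP}.
\end{remark}

\subsection{Proof of Theorem~\ref{th:rev}}
Let $\G$ be the closure in $L^2(\Gamma)$ of $\{\nabla\psi:\psi\in L^2(\pi)\}$. The following maximal estimate is standard.

\begin{lemma}\label{lem:fb}
If $\xi\in\G$, then $\bigl\|\max_{k\le n}|\Sigma_k\xi|\bigr\|=o(\sqrt n)$.
\end{lemma}

\begin{proof}
Put $a(x)=\int\xi(x,y)P(x,dy)$ and $m=\xi-a(x)\in\M$. Since $\xi^\dagger=-\xi$, we have $2\xi=m-m^\dagger-\nabla a$. By Doob's inequality, $\|\max_{k\le n}|\Sigma_km|\|\le2\sqrt n\|m\|$. Each $\Sigma_km^\dagger$ is a difference of two partial sums of $m$ along the reversed path $(X_n,\dots,X_0)$, which has the same law as the original path. So the corresponding bound for $m^\dagger$ is $4\sqrt n\|m\|$. Also $\|\max_{k\le n}|\Sigma_k\nabla a|\|\le2\sqrt{n+1}\|a\|$. Altogether,
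\[
\bigl\|\max_{k\le n}|\Sigma_k\xi|\bigr\|\le5\sqrt n\,\|\xi\|\qquad(\xi\in\G).
\]
It therefore suffices to treat $\xi=\nabla\psi$ with $\psi\in L^2(\pi)$. In that case the claim follows from $\E\max_{k\le n}\psi(X_k)^2\le L^2+(n+1)\pi(\psi^2\one_{\{|\psi|>L\}})$, valid for every $L>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rev}]
Clearly (iv) implies (ii), and (ii) implies (i). Write $H(x,y)=h(x)+h(y)$.

\medskip\noindent\emph{(i) implies (iii).}
Take $n$ and $\theta$ as in~\eqref{eq:freq}; all limits are along these $n$. Define
\[
D_k(x,y)=e^{i\theta h(x)}f_k(y)-f_{k+1}(x)=e^{i\theta h(x)}d_{f_k}(x,y).
\]
Then $\int D_k(x,y)P(x,dy)=0$ and $\|D_k\|^2=\|f_k\|^2-\|f_{k+1}\|^2$, so that
\begin{equation}\label{eq:energy}
\sum_{k\ge0}\|D_k\|^2\le1,\qquad\frac1n\sum_{k=j}^{j+n-1}\|D_k\|\le\frac1{\sqrt n}\quad(j\ge0).
\end{equation}
Using the definition of $D_k$ at $(y,x)$ and that of $D_{k+1}$ at $(x,y)$, we get
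\begin{equation}\label{eq:loop}
e^{i\theta H(x,y)}f_k(x)-f_{k+2}(x)=D_{k+1}(x,y)+e^{i\theta h(x)}D_k(y,x).
\end{equation}
Multiply this by $\overline{f_{k+2}(x)}$, and note that
$e^{i\theta h(x)}\overline{f_{k+2}(x)}=\overline{f_{k+1}(y)}-e^{i\theta h(x)}\overline{D_{k+1}(x,y)}$.
With $Z_k(x,y)=D_k(x,y)\overline{f_{k+1}(x)}$, the result is
\begin{equation}\label{eq:loop2}
e^{i\theta H}f_k(x)\overline{f_{k+2}(x)}-|f_{k+2}(x)|^2=Z_{k+1}+Z_k^\dagger-e^{i\theta h(x)}\overline{D_{k+1}}\,D_k^\dagger .
\end{equation}
Now set
\[
\rho_n=\frac1n\sum_{k<n}f_k\overline{f_{k+2}},\qquad w_n=\frac1n\sum_{k<n}|f_k|^2,\qquad a_n=\frac{\Im\rho_n}{\theta},\qquad m_n=\frac1{n\theta}\sum_{k<n}\Im Z_k .
\]
Then $m_n\in\M$, and $\|m_n\|\le1/\delta$ by~\eqref{eq:energy}. Sum the imaginary part of~\eqref{eq:loop2} over $k<n$ and divide by $n\theta$. This gives
\begin{equation}\label{eq:loop3}
a_n(x)\cos(\theta H)+\frac{\sin(\theta H)}{\theta}\Re\rho_n(x)=m_n+m_n^\dagger+e_n,
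\end{equation}
where, by~\eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\|e_n\|_{L^1(\Gamma)}\le\frac1{n\theta}\Bigl(\|Z_n\|+\|Z_0\|+\sum_{k<n}\|D_{k+1}\|\,\|D_k\|\Bigr)\le\frac3{n\theta}\longrightarrow0 .
\]
By~\eqref{eq:loop} and~\eqref{eq:energy},
\[
\|\rho_n-w_n\|\le\frac1n\sum_{k<n}\|f_{k+2}-f_k\|\le\|e^{i\theta H}-1\|+\frac2{\sqrt n}\longrightarrow0 .
\]
Also $|\rho_n|\le1$, while $\cos(\theta H)\to1$ and $\theta^{-1}\sin(\theta H)\to H$ pointwise. Hence~\eqref{eq:loop3} shows first that $a_n(x)$ is bounded in probability, and then that
\begin{equation}\label{eq:loop4}
a_n(x)+w_n(x)H-m_n-m_n^\dagger\longrightarrow0\quad\text{in $\Gamma$-probability.}
\end{equation}
Next, $0\le w_n\le1$ and $\pi(w_n)\ge\delta^2$. Since $\bigl||f_k(y)|^2-|f_{k+1}(x)|^2\bigr|\le2|D_k(x,y)|$, we have $\|\nabla w_n\|\le2/\sqrt n+1/n$.

Pass to a subsequence along which~\eqref{eq:loop4} holds a.e. Then pass to a further subsequence along which the arithmetic means of $(w_n,m_n)$ converge in $L^2(\pi)\times\M$, say to $(w,m)$. We have $\nabla w=0$, so $w$ is a constant, and $w\ge\delta^2$. By~\eqref{eq:loop4}, the arithmetic means of $a_n(x)$ converge in probability to $m+m^\dagger-wH$. This limit is thus a.e.\ equal to a function $a(x)$ of $x$ alone. It is also symmetric in $(x,y)$, so $\nabla a=0$ and $a$ is constant. We obtain~\eqref{eq:pair} with $d=m/w$ and $c=-a/(2w)$.

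\medskip\noindent\emph{(iii) implies (iv).}
We may assume $c=0$, so that $H=d+d^\dagger\in L^2(\Gamma)$. Let $\M_0\subset\M$ be the closure of $\{d_\psi:\psi\in L^2(\pi)\}$, and write $d=d_0+d_1$ with $d_0\in\M_0$ and $d_1\perp\M_0$. For $\psi\in L^2(\pi)$,
\[
\int d_1^\dagger(x,y)\psi(x)\,d\Gamma=\langle d_1,d_\psi\rangle=0,\qquad
\int d_1^\dagger(x,y)\psi(y)\,d\Gamma=\int d_1(x,y)\psi(x)\,d\Gamma=0 .
\]
So $d_1^\dagger$ belongs to $\M$ and is orthogonal to $\M_0$. It follows that $d_*=d_0+(d_1+d_1^\dagger)/2$ belongs to $\M$, satisfies $d_*+d_*^\dagger=H$, and has $\|d_*\|\le\|d\|$. Since $d_\psi-d_\psi^\dagger=\nabla(\psi+P\psi)$, the function $\xi=d_*-d_*^\dagger=d_0-d_0^\dagger$ belongs to $\G$. From $H=2d_*-\xi$ and $\Sigma_kH=2S_k+h(X_k)-h(X_0)$, we get
\[
S_k=\Sigma_kd_*-\tfrac12\Sigma_k\xi+\tfrac12\bigl(h(X_0)-h(X_k)\bigr).
\]
To control the last term, put $v=|h|$ and note that $|\nabla v|\le|H|$. By dominated convergence, $\nabla\min(v,L)\to\nabla v$ in $L^2(\Gamma)$ as $L\to\infty$, so $\nabla v\in\G$. Since $v(X_k)=v(X_0)+\Sigma_k\nabla v$, Lemma~\ref{lem:fb} applied to $\xi$ and to $\nabla v$ yields
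\[
\max_{k\le n}|S_k-\Sigma_kd_*|\le|h(X_0)|+T_n,\qquad\|T_n\|=o(\sqrt n).
\]
The martingale invariance principle now gives (iv) with $\sigma=\|d_*\|$. As $d_*$ satisfies~\eqref{eq:pair} and $d$ was an arbitrary solution, $\sigma^2$ is the stated minimum. If $h\in L^2(\pi)$, the last display also gives $\|S_n-\Sigma_nd_*\|=o(\sqrt n)$, and so $\Var(S_n)/n\to\sigma^2$.
\end{proof}

\section{The Functional CLT and Examples}\label{sec:fclt}

\subsection{A Criterion for Nonreversible Chains}

\begin{proposition}\label{prop:fclt}
Let $P$ be strongly ergodic, and let $h$ satisfy the statements of Theorem~\ref{th:main}. Then $(S_{\lfloor nt\rfloor}-\lfloor nt\rfloor c)/\sqrt n\Rightarrow\sigma W(t)$ in $D[0,1]$ if and only if
\begin{equation}\label{eq:max}
n^{-1/2}\max_{k\le n}|u(X_k)|\to0\quad\text{in probability.}
\end{equation}
Condition~\eqref{eq:max} can fail for an irreducible aperiodic chain on a countable space, with $h$ bounded and $\sigma>0$.
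\end{proposition}

\begin{proof}
Sufficiency follows from~\eqref{eq:sum}. Conversely, suppose that the functional CLT holds. By~\eqref{eq:sum}, the process $n^{-1/2}(u(X_0)-u(X_{\lfloor nt\rfloor}))$ is a difference of two processes with continuous weak limits, so it is asymptotically equicontinuous in probability. It tends to $0$ in probability for each fixed $t$, and hence uniformly in $t$. This is~\eqref{eq:max}.

For the example, take the states $0$ and $(\ell,j)$ with $\ell\ge1$ and $1\le j\le2\ell$. From $0$ the chain stays put with probability $1/2$, and otherwise jumps to $(\ell,1)$ with probability proportional to $\ell^{-5/2}$. It then moves deterministically through $(\ell,2),\dots,(\ell,2\ell)$ and returns to $0$. The mean excursion length is finite, so the chain is positive recurrent. Let $u(0)=0$, $u(\ell,j)=\min(j,2\ell-j)$ and $h=u-Pu$. Then $|h|\le1$. Moreover $d_u=\pm1/2$ on transitions from $0$, and $d_u=0$ otherwise. So the CLT holds with $\sigma^2=\pi(0)/4$.

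For some $\kappa>0$, at least $\kappa n$ excursions are completed by time $n$, with probability tending to one. Each has $\ell>n^{3/5}$ with probability of order $n^{-9/10}$, independently. Hence $\max_{k\le n}u(X_k)>n^{3/5}$ with probability tending to one.
\end{proof}

For earlier examples of absolutely regular sequences that satisfy the CLT but not the functional CLT, see~\cite{GV}.

\subsection{Examples}

\begin{example}[A CLT with $h\notin L^1$]
This is a variant of the sign-alternating chain in~\cite[Example 14]{HR}. On $\X=\Z$, let $P(0,0)=1/2$, and for $k\ne0$ let
\[
P(0,k)=\beta k^{-4},\qquad P(k,-k)=1-k^{-2},\qquad P(k,0)=k^{-2},
\]
where $\beta$ is a normalizing constant. The chain is irreducible and reversible, with $\pi(k)=\beta\pi(0)k^{-2}$. The function $h(k)=k$ is not integrable. Nevertheless, $u(0)=0$ and $u(k)=k/(2-k^{-2})$ solve $u-Pu=h$. The conditional variance of $u(X_1)$ is finite given $X_0=0$, and it is at most $1$ given $X_0=k\ne0$. So $0<\|d_u\|<\infty$, and by Theorems~\ref{th:main} and~\ref{th:rev}, $h$ satisfies a nondegenerate functional CLT.
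\end{example}

\begin{example}[Chains that are not irreducible]
On $\R^{\mathbb N}$, let the $k$th coordinate be a stationary standard Gaussian autoregression with correlation $\lambda_k\in(0,1)$, independently over $k$. The chain is reversible and $\pi$-ergodic, so Theorem~\ref{th:rev} applies. If $\lambda_k\equiv\lambda$, then $\alpha_m\le\lambda^m$ with $q=1$, so Theorem~\ref{th:main} applies as well, although $P^n(x,\cdot)$ is singular to $\pi$ for all $n$ and $x$. If $\lambda_k\to1$, then the sets $\{x_k>0\}$ are almost invariant. Theorem~\ref{th:sharp} then provides a bounded function that satisfies the CLT but not the Poisson condition.
\end{example}

\section{Concluding Remarks}\label{sec:disc}
Theorems~\ref{th:main} and~\ref{th:sharp} identify the chains for which the CLT is characterized by the Poisson equation. We have not identified all chains for which tightness alone implies the CLT. This class contains the strongly ergodic chains and the reversible $\pi$-ergodic chains, but it does not contain every $\pi$-ergodic chain. To see this, take a stationary Gaussian sequence with a bounded spectral density whose Fej\'er means at the origin do not converge. It is a function of the $\pi$-ergodic Markov chain formed by its pasts, and $S_n/\sqrt n$ is Gaussian with bounded but nonconvergent variances. An intrinsic description of this class remains open.

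\bigskip
\noindent{\LARGE\bfseries Appendix}

\appendix
\numberwithin{equation}{section}

\section{Proof of Proposition~\ref{prop:structure}}

\subsection{Sufficient Conditions for Strong Ergodicity}
Let $\Gamma(A_j\times A_j^c)\to0$. By stationarity, $\|\nabla\one_{A_j}\|^2=2\Gamma(A_j\times A_j^c)\to0$.

Suppose first that $P$ is $\phi$-irreducible. Then it is $\pi$-irreducible~\cite[Proposition 10.1.1 and Theorem 10.4.9]{MT}; that is, $\pi\ll Q(x,\cdot)$ for all $x$, where $Q=\sum_{k\ge1}2^{-k}P^k$. Hence $\pi\otimes\pi$ is absolutely continuous with respect to $\pi(dx)Q(x,dy)$. The latter measure gives $A_j\times A_j^c$ mass at most $\sum_k2^{-k}k\,\Gamma(A_j\times A_j^c)$, which tends to $0$. So $\pi(A_j)\pi(A_j^c)\to0$.

Suppose next that $P$ is mixing up to a period, and put $g_j=\one_{A_j}$. For every $m$,
\[
\|g_j-\Pi g_j\|\le\|g_j-P^mg_j\|+\alpha_m\le m\|\nabla g_j\|+\alpha_m .
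\]
Thus $\|g_j-\Pi g_j\|\to0$, and so $\|\nabla\Pi g_j\|\to0$. The values of $\Pi g_j$ on consecutive classes therefore differ by $o(1)$, and $\pi(A_j)\pi(A_j^c)=\Var_\pi(g_j)\to0$.

\subsection{Strong Ergodicity Implies Mixing up to a Period}
Let $P$ be strongly ergodic. We may use~\eqref{eq:wp}, whose proof did not rely on Proposition~\ref{prop:structure}.

\medskip\noindent\emph{Step 1: the period.}
Call $e$ an eigenfunction with eigenvalue $\lambda$ if $|e|=1$ and $e(y)=\lambda e(x)$ $\Gamma$-a.e. The eigenvalues form a subgroup of the unit circle. If $\lambda\ne1$, then $\pi(e)=0$ and $\|\nabla e\|=|\lambda-1|$. By~\eqref{eq:wp}, the point $1$ is isolated in this group, so the group is cyclic of some finite order $q$. Let $e_0$ be an eigenfunction for a generator $\lambda_0$. The function $e_0^q$ is constant, and we normalize it to be $1$. The sets $C_s=\{e_0=\lambda_0^s\}$ form a cyclic partition, up to a null set; let $\Pi$ be the associated conditional expectation. By $\pi$-ergodicity, every eigenfunction $e$ is a constant multiple of a power of $e_0$, so $\Pi e=e$.

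\medskip\noindent\emph{Step 2: approximate eigenfunctions.}
Let $|\lambda|=1$, and let $E_j$ be uniformly bounded functions with
\begin{equation}\label{eq:approx}
\bigl\||E_j|-1\bigr\|\to0,\qquad\|E_j(y)-\lambda E_j(x)\|\to0 .
\end{equation}
We claim that $\|E_j-\Pi E_j\|\to0$. As $j,k\to\infty$, we have $\|\nabla(E_j\overline{E_k})\|\to0$ and $\|E_j\overline{E_k}\|\to1$. So~\eqref{eq:wp} gives $|\langle E_j,E_k\rangle|\to1$. If a subsequence converges weakly to $E$, then $|\langle E_j,E\rangle|\to1$. Hence $\|E\|\ge1$, and the subsequence converges in norm. Thus $(E_j)$ is relatively compact in $L^2(\pi)$. Its limit points are eigenfunctions, and the claim follows from Step 1.

\medskip\noindent\emph{Step 3: a limiting dynamical system.}
The sequence $\alpha_m$ in~\eqref{eq:alpha} is nonincreasing. Suppose that it does not tend to $0$. Then there are $\delta>0$ and real functions $\varphi_j$ with $|\varphi_j|\le1$, $\Pi\varphi_j=0$, and $\|P^m\varphi_j\|\ge\delta$ for all $m\le j(2j+1)$. The numbers
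\[
\|d_{P^m\varphi_j}\|^2=\|P^m\varphi_j\|^2-\|P^{m+1}\varphi_j\|^2,\qquad m\ge0,
\]
have sum at most $1$. So they sum to at most $1/j$ on some block $\{k_j-j,\dots,k_j+j\}$ contained in $[0,j(2j+1)]$.

Let $\Omega=[-1,1]^{\Z}$, with the shift $(\tau\omega)_k=\omega_{k+1}$. Define $\omega^j\colon\X\to\Omega$ by $\omega^j(x)_k=P^{k_j+k}\varphi_j(x)$ for $|k|\le j$, and $\omega^j(x)_k=0$ otherwise. For $|k|<j$, the $k$th coordinates of $\omega^j(y)$ and $\tau\omega^j(x)$ differ by $d_{P^{k_j+k}\varphi_j}(x,y)$. By uniform continuity, every continuous $\Phi\colon\Omega\to\mathbb C$ therefore satisfies
\begin{equation}\label{eq:equivariant}
\bigl\|\Phi(\omega^j(y))-\Phi(\tau\omega^j(x))\bigr\|\to0 .
\end{equation}
Pass to a subsequence along which the law of $\omega^j$ under $\pi$ converges weakly to some $\nu$. By~\eqref{eq:equivariant}, $\nu$ is $\tau$-invariant, and for continuous $\Phi$,
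\[
\|\nabla(\Phi\circ\omega^j)\|\to\|\Phi\circ\tau-\Phi\|_{L^2(\nu)},\qquad\Var_\pi(\Phi\circ\omega^j)\to\Var_\nu(\Phi).
\]
By~\eqref{eq:wp}, for each $\varepsilon>0$ there is $\eta>0$ such that $|g|\le1$ and $\|\nabla g\|<\eta$ imply $\Var_\pi(g)\le\varepsilon$. Consequently,
\begin{equation}\label{eq:wp-limit}
|\Phi|\le1,\quad\|\Phi\circ\tau-\Phi\|_{L^2(\nu)}<\eta\quad\Longrightarrow\quad\Var_\nu(\Phi)\le\varepsilon .
\end{equation}
This holds first for continuous $\Phi$, and then for measurable $\Phi$ by approximation. In particular, $(\tau,\nu)$ is ergodic.

If $\nu$ had no atoms, Rokhlin's lemma would give, for every $N$, a set $B$ such that $B,\tau B,\dots,\tau^{2N-1}B$ are disjoint and have total mass at least $1-1/N$. The union $A$ of the first $N$ levels would satisfy $\nu(A)\to1/2$ and $\nu(A\triangle\tau^{-1}A)\le1/N$, contrary to~\eqref{eq:wp-limit}. So $\nu$ has an atom $\omega^*$. By invariance and ergodicity, $\nu$ is the uniform law on the orbit of $\omega^*$, which has some finite length $p$.

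\medskip\noindent\emph{Step 4: the contradiction.}
Let $\zeta$ be a primitive $p$th root of unity, and choose a continuous $\Phi$ with $\Phi(\tau^k\omega^*)=\zeta^k$ for all $k$. By~\eqref{eq:equivariant} and weak convergence, for each $l\ge0$ the sequence $E_j=(\Phi\circ\omega^j)^l$ satisfies~\eqref{eq:approx} with $\lambda=\zeta^l$. By interpolation, there is a polynomial $F$ such that $\omega_0=F(\Phi(\omega))$ on the orbit of $\omega^*$. Weak convergence then gives
\[
\|P^{k_j}\varphi_j-F(\Phi\circ\omega^j)\|\to0 .
\]
Applying Step 2 to each monomial of $F$, we conclude that $\|(I-\Pi)P^{k_j}\varphi_j\|\to0$. But $\Pi P^{k_j}\varphi_j=0$ and $\|P^{k_j}\varphi_j\|\ge\delta$. This contradiction shows that $\alpha_m\to0$. \qed

\begin{thebibliography}{99}

\bibitem{ALPW} C. Andrieu, A. Lee, S. Power and A. Q. Wang. Poincar\'e inequalities for Markov chains: a meeting with Cheeger, Lyapunov and Metropolis. arXiv:2208.05239, 2022.

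\bibitem{BLL} W. Bednorz, K. {\L}atuszy\'nski and R. Lata{\l}a. A regeneration proof of the central limit theorem for uniformly ergodic Markov chains. \emph{Electron. Commun. Probab.} 13:85--98, 2008.

\bibitem{Billingsley} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd edition. Wiley, 1999.

\bibitem{BRZ} A. Brown, J. S. Rosenthal and Q. Zhou. Markov chain CLTs: resolving open problems. arXiv:2609.07819, 2026.

\bibitem{Chen} X. Chen. Limit theorems for functionals of ergodic Markov chains with general state space. \emph{Mem. Amer. Math. Soc.} 139(664), 1999.

\bibitem{CL} C. Cuny and M. Lin. Global central limit theorems for Markov chains with normal transition operators. arXiv:2610.02282, 2026.

\bibitem{Esseen} C.-G. Esseen. On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9:290--308, 1968.

\bibitem{GV} D. Giraudo and D. Voln\'y. A strictly stationary $\beta$-mixing process satisfying the central limit theorem but not the weak invariance principle. \emph{Stochastic Process. Appl.} 124:3769--3781, 2014.

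\bibitem{GL} M. I. Gordin and B. A. Lif\v{s}ic. The central limit theorem for stationary Markov processes. \emph{Soviet Math. Dokl.} 19:392--394, 1978.

\bibitem{HR} O. H\"aggstr\"om and J. S. Rosenthal. On variance conditions for Markov chain CLTs. \emph{Electron. Commun. Probab.} 12:454--464, 2007.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104:1--19, 1986.

\bibitem{LPP} M. Longla, C. Peligrad and M. Peligrad. On the functional central limit theorem for reversible Markov chains with nonlinear growth of the variance. \emph{J. Appl. Probab.} 49:1091--1105, 2012.

\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158:249--271, 1988.

\bibitem{MT} S. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}, 2nd edition. Cambridge University Press, 2009.

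\bibitem{Peligrad} M. Peligrad. A new CLT for additive functionals of Markov chains. \emph{Stochastic Process. Appl.} 130:5695--5708, 2020.

\bibitem{RW} M. R\"ockner and F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185:564--603, 2001.

\bibitem{Rosenblatt} M. Rosenblatt. Uniform ergodicity and strong mixing. \emph{Z. Wahrsch. Verw. Gebiete} 24:79--84, 1972.

\bibitem{Schmidt} K. Schmidt. Asymptotically invariant sequences and an action of $SL(2,\Z)$ on the 2-sphere. \emph{Israel J. Math.} 37:193--208, 1980.

\bibitem{Wu} L. Wu. Forward-backward martingale decomposition and compactness results for additive functionals of stationary ergodic Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 35:121--141, 1999.

\end{thebibliography}

\end{document}
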